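\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\gM}{\mathfrak M}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\forc}{\mathrel{\mathtt{forc}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Failure of reflection and of dependent choice on a given level
in set theory without power set}
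\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a given $n\ge0$ we construct a model of $\ZFCm$ in which a true
$\Pi_{n+2}$ statement about $\omega_1$ holds in no transitive set, while
every true $\Pi_{n+1}$ statement, with arbitrary parameters, holds in
some transitive set. Thus $\ZFCm$ does not prove the partial reflection
principle. The same construction shows that Kelley--Morse theory with
class choice does not prove $\omega$ dependent choices even for a
parameter-free first-order relation. It also realizes every possible
pattern of failures of dependent choice, by length and by quantifier
complexity.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The reflection principle has two classical forms. \emph{Full reflection}
says, for each formula $\varphi$, that every set belongs to a transitive
set for which $\varphi$ is absolute. \emph{Partial reflection}, studied
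by L\'evy and Vaught~\cite{LV}, asks only that a true statement have a
transitive model:
\[
\varphi(a)\ \Longrightarrow\
\exists U\,\bigl(U\text{ is transitive}\ \land\ a\in U\ \land\
U\models\varphi(a)\bigr).
\]
In ZF both forms are obtained from the hierarchy of the sets $V_\alpha$.
This hierarchy is not available in $\ZFCm$, the theory $\ZFC$ without the
power set axiom. As usual, we formulate $\ZFCm$ with the Collection
scheme and with the axiom that every set can be well-ordered.

Over $\ZFCm$, reflection is a matter of dependent choices. For an
infinite cardinal $\mu$, let $\DC_\mu$ be the following scheme, in which
$\varphi$ may have parameters:
\begin{quote}
if for every sequence $s$ of length $<\mu$ there is $y$ with
$\varphi(s,y)$, then there is a sequence $f$ of length $\mu$ such that
$\varphi(f\res\xi,f(\xi))$ for all $\xi<\mu$.
\end{quote}
Full reflection is equivalent to $\DC_\omega$ over $\ZFCm$, see
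\cite{GHJ1,FGK}. Its provability was refuted by means of a tree
iteration of Jensen's forcing~\cite{J70}.

\begin{theorem}[Friedman, Gitman, Kanovei \cite{FGK}]\label{fgk}
There is a model of $\ZFCm$ in which every set is countable and
$\DC_\omega$ fails. Hence full reflection is not provable in $\ZFCm$.
\end{theorem}

This leaves the \emph{partial reflection problem}: does $\ZFCm$ prove
the weaker form? To our knowledge the problem has remained open; see
\cite{Fr,GM} for its background. The model of Theorem~\ref{fgk} cannot
settle it, since statements about hereditarily countable sets always
reflect (Lemma~\ref{ctble} below). Gitman and Matthews~\cite{GM}
separated dependent choice schemes of various lengths over $\ZFCm$, and
obtained a failure of $\DC_\omega$ with unboundedly many cardinals. But a
relation defined by genericity over $L$ need not be computed correctly in
a transitive set, so a failure of $\DC_\omega$ for such a relation does
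not by itself contradict partial reflection.

There is a parallel problem for Kelley--Morse class theory $\KM$. Write
$Z_x=\{u:\ang{x,u}\in Z\}$ and $Z\res\xi=Z\cap(\xi\times V)$. The
\emph{class choice scheme} $\CC$ and the class form of $\DC_\mu$, where
now $\mu\le\Ord$, are
\begin{align*}
\forall x\,\exists Y\,\varphi(x,Y)
 &\ \Longrightarrow\ \exists Z\,\forall x\,\varphi(x,Z_x),\\
\forall\xi<\mu\,\forall X\,\exists Y\,\varphi(\xi,X,Y)
 &\ \Longrightarrow\
 \exists Z\,\forall\xi<\mu\,\varphi(\xi,Z\res\xi,Z_\xi).
\end{align*}
Gitman, Hamkins and Johnstone~\cite{GHJ2} show that $\KM$ does not prove
$\CC$. They also consider the schemes $\DC_\mu$, and show that
$\CC+\DC_\omega$ is equivalent over $\KM$ to a second-order reflection
principle. The unprovability of the unrestricted scheme $\DC_\omega$ in
$\KM+\CC$ is the subject of work of S.-D.~Friedman and Gitman on Jensen's
forcing at an inaccessible cardinal (compare~\cite{GM}), and we do not
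claim that statement as new. Our concern is how simple a counterexample
can be, and whether the schemes of different lengths and complexities are
distinct. In second-order arithmetic, $\Sigma^1_2$ dependent choice is
provable \cite[VII.6]{Sim}, and the higher levels of the choice schemes
have been separated by Kanovei and Lyubetsky~\cite{KL2}.

\section{The main results}

We use the L\'evy classes $\Sigma_n,\Pi_n$, with blocks of like
quantifiers allowed, and the classes $\Sigma^1_n,\Pi^1_n$ of class
theory. Thus $\Pi_0$ means bounded and $\Pi^1_0$ means first-order. The
first theorem solves the partial reflection problem, and places the first
failure on any given level.

\begin{theorem}\label{refl}
Let $n\ge0$. If $\ZFCm+$ ``$\omega_1$ exists'' is consistent, then it has
a model in which the following is true:
\begin{enumerate}
\item there is a $\Pi_{n+2}$ formula $\varphi$ such that
$\varphi(\omega_1)$ holds, but fails in every transitive set $U$ with
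$\omega_1\in U$;
\item partial reflection holds for all $\Pi_{n+1}$ formulas, with
arbitrary parameters.
\end{enumerate}
Moreover, every countable model of $\ZFC+V=L$ extends to such a model
with the same ordinals, cardinals and reals.
\end{theorem}

The second theorem deals with classes.

\begin{theorem}\label{km}
If $\KM$ is consistent, then so is $\KM+\CC$ together with any one of the
following, each failure being given by a parameter-free formula:
\begin{enumerate}
\item $\DC_\omega$ fails for a first-order formula;
\item $\DC_\omega$ holds, and $\DC_{\omega_1}$ fails for a first-order
formula;
\item $\DC_\mu$ holds for all cardinals $\mu$, and $\DC_{\Ord}$ fails for
a first-order formula;
\item $\Pi^1_n$-$\DC_{\Ord}$ holds and $\Pi^1_{n+1}$-$\DC_\omega$ fails,
for a given $n\ge0$.
\end{enumerate}
\end{theorem}

Both are special cases of one result. In a model of $\ZFCm$, let
$\delta_n$ be the least $\mu$ for which $\Pi_n$-$\DC_\mu$ fails, or
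$\infty$ if there is none. Then $\delta_0\ge\delta_1\ge\dots$. Also
$\delta_n$ is not singular, because a sequence of singular length can be
chosen in fewer and shorter blocks. We show that there are no other
restrictions.

\begin{theorem}\label{main}
Let $\gM$ be a countable model of $\ZFCm+V=L$, and let $\kappa$ be a
regular uncountable cardinal of $\gM$ such that $x^{<\kappa}$ exists in
$\gM$ for every $x$. Let $\delta_0\ge\delta_1\ge\dots$, where each
$\delta_n$ is either an infinite regular cardinal $\le\kappa$ of $\gM$ or
$\infty$. Then $\gM$ has an extension $W\models\ZFCm$ with the same
ordinals and cofinalities, and with no new sequences of elements of $\gM$
of length $<\kappa$, in which the following holds for every $n$:
\begin{enumerate}
\item if $\delta_n\le\kappa$, then $\DC_{\delta_n}$ fails for a relation
defined over $L_\kappa$ by a parameter-free $\Pi^1_n$ formula, so that
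$\Pi_n$-$\DC_{\delta_n}$ fails;
\item if $\delta_n=\omega$, then partial reflection fails for a
$\Pi_{n+2}$ formula whose only parameter is $\kappa$;
\item $\Pi_n$-$\DC_\mu$ holds for all infinite cardinals $\mu<\delta_n$.
\end{enumerate}
\end{theorem}

The assumption on $x^{<\kappa}$ holds if $\gM\models\ZFC$. It also holds
if $\kappa$ is the largest cardinal of $\gM$, since
$\kappa^{<\kappa}\subseteq L_\kappa$ by condensation. To derive the first
two theorems we need a standard fact.

\begin{lemma}[in $\ZFCm$]\label{easy}
$\Pi_n$-$\DC_\mu$ implies $\Sigma_{n+1}$-$\DC_\mu$, and
$\Pi_n$-$\DC_\omega$ implies partial reflection for $\Pi_{n+2}$ formulas.
\end{lemma}

\begin{proof}
For the first claim, choose at each step $y$ together with witnesses for
the leading existential quantifiers.

For the second, suppose that $\forall x\,\exists y\,\psi(x,y,a)$, where
$\psi$ is $\Pi_n$ and $x,y$ are blocks. Read $\forall$ in $\psi$ as
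$\neg\exists\neg$. Say that $u'$ \emph{serves} $u$ if $u'$ is transitive,
$u\cup\{a\}\subseteq u'$, every $x$ from $u$ has a $y$ from $u'$ with
$\psi(x,y,a)$, and $u'$ contains witnesses for all true existential
subformulas of $\psi$ with parameters in $u$. By Collection this relation
is $\Sigma_{n+1}$, and every $u$ is served by some $u'$. Choose sets
$u_k$ so that $u_{k+1}$ serves $u_k$. Then $\psi$ is absolute for the
transitive set $\bigcup_ku_k$, and this set satisfies
$\forall x\,\exists y\,\psi(x,y,a)$.
\end{proof}

\noindent\textbf{Theorem~\ref{main} implies Theorem~\ref{refl}.}
Given a countable model of $\ZFCm+$ ``$\omega_1$ exists'', let $\gM$ be
its $L$, cut off at $\omega_2^L$ if this cardinal exists. For the last
claim let $\gM$ be the given model of $\ZFC+V=L$. Put
$\kappa=\omega_1^{\gM}$, $\delta_m=\infty$ for $m<n$, and
$\delta_m=\omega$ for $m\ge n$. Then \ref{refl}(i) is \ref{main}(ii).
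Claim \ref{refl}(ii) is trivial for $n=0$, and follows from
\ref{main}(iii) and Lemma~\ref{easy} for $n\ge1$.\qed

\medskip
\noindent\textbf{Theorem~\ref{main} implies Theorem~\ref{km}.}
If $\KM$ is consistent then so is $\ZFCm+$ ``there is an inaccessible
cardinal $\kappa$'', by Marek and Mostowski~\cite{MM}; see
also~\cite{Wil}. Let $\gM$ be the $L$ of a countable model of this
theory, cut off at $(\kappa^+)^L$ if that exists. Take $L_\kappa$ as the
universe of sets, and its subsets in $W$ as the classes. There are no new
short sequences, so the class forms of Replacement and Separation hold.
Comprehension follows from Separation in $W$, and $\CC$ from Collection
and well-ordering in $W$. A $\Pi^1_n$ formula over $L_\kappa$ is $\Pi_n$
in $W$, with the parameter $L_\kappa$. Hence $\Pi^1_n$-$\DC_\mu$ holds
exactly when $\mu<\delta_n$, where $\mu=\kappa$ stands for $\Ord$. For
(i), (ii), (iii) use the constant patterns $\omega$, $\omega_1$,
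$\kappa$. For (iv) put $\delta_m=\infty$ for $m\le n$ and
$\delta_m=\omega$ for $m>n$.\qed

\medskip
The parameter $\omega_1$ in Theorem~\ref{refl} is the least possible, and
the consistency assumption is necessary. This follows from the next
lemma, for which we claim no novelty; compare Freund~\cite{Fr}.

\begin{lemma}[in $\ZFCm$]\label{ctble}
Partial reflection holds for hereditarily countable parameters.
\end{lemma}

\begin{proof}
Let $\varphi(a)$ hold, and let $\{a_l:l<\omega\}$ be the transitive
closure of $\{a\}$. Let $\Phi$ consist of the subformulas of $\varphi$
and of Extensionality. The \emph{record} of a finite sequence
$\ang{x_i:i<k}$ lists the ranks of its terms, the truth values of the
formulas of $\Phi$ at its terms, and for each $i$ the least $l$ with
$x_i=a_l$, if any. Fix a list of tasks. The $k$th task is either to have
$x_k=a_l$, or to have $x_k$ witness a specified existential formula of
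$\Phi$ about specified earlier terms if that formula is true. Every
possible task is to occur.

The records of sequences which fulfil their tasks form a class tree with
no endnodes. Records are coded by finite sequences of ordinals, so the
tree has a leftmost infinite branch, which is a set by Replacement. This
branch describes a countable structure, in which the recorded truth
values are correct by induction on formulas. The structure is
extensional, and is well-founded because of the ranks. Its collapse sends
a term labelled $l$ to $a_l$, so it contains $a$ and satisfies
$\varphi(a)$.
\end{proof}

\section{Structure of the paper}

The rest of the paper proves Theorem~\ref{main}. The plan is taken from
the work of Kanovei and Lyubetsky~\cite{KL} on non-uniformizable sets,
which develops ideas of Jensen~\cite{J70} and Harrington. One builds a
forcing in $L$ so that the intended generic objects are the only objects
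with a certain simple property. This makes a counterexample definable.
One also arranges that the forcing relation for formulas below the given
level has more symmetries than the counterexample has. This excludes
counterexamples on the lower levels.

In Sections \ref{sdiam}--\ref{sdef} we attach a forcing to an arbitrary
graph. It adjoins a set $g_a\subseteq\kappa$ for each vertex $a$, and has
the following two properties.
\begin{itemize}
\item[(1)] The forcing of any induced subgraph is a complete subforcing,
and depends only on that subgraph (Lemma~\ref{restr}).
\item[(2)] The pairs $\ang{g_a,g_b}$ which come from edges are exactly
the solutions of a fixed \emph{first-order} formula over $L_\kappa$
(Theorem~\ref{edge}).
\end{itemize}
Property (2) corresponds to the description of the generic reals
in~\cite{KL}. Since $\kappa$ is uncountable, the description becomes
absolute for transitive sets containing $L_\kappa$. This is what partial
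reflection requires.

In Sections \ref{sforest}--\ref{sext} we choose the graph. It is a forest
containing, for each $m$ with $\delta_m\le\kappa$, a tree of height
$\delta_m$, some of whose nodes are \emph{active}. The model $W$ is
generated by the parts of the forest with no long chains of active nodes.
\begin{itemize}
\item[(3)] Activity in the $m$th tree is $\Pi_m$-definable in $W$.
\end{itemize}
This gives claims (i) and (ii) of the theorem in Section~\ref{scounter}.
The axioms of $\ZFCm$ and claim (iii) are proved in Sections
\ref{sforc}--\ref{sdc}. They depend on the last key property.
\begin{itemize}
\item[(4)] A witness for a $\Pi_n$ formula can be moved so that it
involves no new active nodes of the trees with $m>n$ (Lemma~\ref{wit}).
\end{itemize}

Several other devices are borrowed. The stationary set, the diamond
sequence and the condensation arguments go back to Jensen~\cite{J72}.
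Eliminating unintended branches at levels of countable cofinality is
familiar from Kurepa trees and from tree codings such as~\cite{Lu}.
Supports without long chains come from Jensen's model of countable choice
without dependent choice \cite[Chapter~8]{Jech}, as in~\cite{FGK}. Unions
of generic extensions were used as models of $\ZFCm$ by Zarach~\cite{Za}.
The guards of Section~\ref{sforest} are a form of Marker's
extensions~\cite{Mar}, and the tags and retagging are Steel's~\cite{St}.

\textbf{We fix $\gM$, $\kappa$ and the $\delta_n$ as in
Theorem~\ref{main}.} The sequence of the $\delta_n$ is eventually
constant, so it is definable in $\gM$. We argue in $\gM$ unless a generic
filter is mentioned, and all choices are made by means of $<_L$. We write
as if $\gM$ were transitive. As usual this is inessential, because the
proof only uses reasoning inside $\gM$ and induction on standard
formulas.

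\section{A stationary set and a diamond sequence}\label{sdiam}

The admissible ordinals are unbounded in $\Ord$ and in $\kappa$. Let
$\beta$ be admissible, $\gamma\le\xi<\beta$, and $z\in L_\beta$. Let
$H^\beta_\gamma(\xi,z)\prec L_\beta$ consist of the elements definable in
$L_\beta$ from $\xi$, $z$ and ordinals below $\gamma$. Put
\[
C(\beta,\xi,z)=\{\gamma<\xi:H^\beta_\gamma(\xi,z)\cap\xi=\gamma\}.
\]
If $\theta>\beta$ is admissible, then this set and its increasing
enumeration belong to $L_\theta$. If in addition $\xi$ is regular and
uncountable in $L_\theta$, then the set is closed unbounded in $\xi$, by
the usual closure argument inside $L_\theta$.

\begin{definition}
$S$ is the set of all $\xi<\kappa$ of cofinality $\omega$ for which there
are an admissible $\beta$ with $\xi<\beta<\kappa$ and a set
$z\in L_\beta$, such that $\xi$ is regular and uncountable in $L_\beta$
and $C(\beta,\xi,z)=\varnothing$.
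\end{definition}

The set $S$ is definable over $L_\kappa$ without parameters.

\begin{lemma}\label{stat}
Let $\beta>\kappa$ be admissible, $z\in L_\beta$, and
$\gamma\in C=C(\beta,\kappa,z)$.
\begin{enumerate}
\item If $\gamma=\min C$ then $\gamma\in S$.
\item If $\gamma$ is a limit point of $C$, and $C\cap\gamma$ has order
type less than $\gamma$, then $\gamma\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hull $H^\beta_\gamma(\kappa,z)$ meets $L_\kappa$ in $L_\gamma$. It
collapses to an admissible $L_{\bar\beta}$ with $\bar\beta<\kappa$, the
images of $\kappa$ and $z$ being $\gamma$ and $\bar z$. Thus $\gamma$ is
regular and uncountable in $L_{\bar\beta}$, and
\[
L_{\bar\beta}=H^{\bar\beta}_\gamma(\gamma,\bar z),\qquad
C(\bar\beta,\gamma,\bar z)=C\cap\gamma .
\]

(i) Only the cofinality remains to be checked. The ordinal
$\gamma^*=\sup(H^\beta_0(\kappa,z)\cap\kappa)$ has cofinality $\omega$,
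and $\gamma^*\le\gamma$. Let $\eta\in H^\beta_0(\kappa,z)\cap\kappa$.
The values below $\kappa$ of a Skolem term at arguments from
$\eta\cup\{\kappa,z\}$ have a supremum below $\kappa$, and this supremum
belongs to $H^\beta_0(\kappa,z)$. Hence $\gamma^*\in C$, and
$\gamma=\gamma^*$.

(ii) Suppose that $\beta',z'$ witness $\gamma\in S$. If
$\beta'<\bar\beta$, then $C(\beta',\gamma,z')\ne\varnothing$, because
$\gamma$ is regular and uncountable in $L_{\bar\beta}$. If
$\beta'>\bar\beta$, then the enumeration of $C\cap\gamma$ makes $\gamma$
singular in $L_{\beta'}$. If $\beta'=\bar\beta$, then
$z'\in H^{\bar\beta}_{\gamma'}(\gamma,\bar z)$ for some
$\gamma'\in C\cap\gamma$, whence $\gamma'\in C(\beta',\gamma,z')$. Each
case is a contradiction.
\end{proof}

\begin{corollary}\label{diam}
There is a sequence $\ang{A_\xi:\xi\in S}$, definable over $L_\kappa$
without parameters, such that $\{\xi\in S:A\cap L_\xi=A_\xi\}$ is
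stationary in $\kappa$ for every $A\subseteq L_\kappa$.
\end{corollary}

\begin{proof}
By recursion, let $\ang{A_\xi,D_\xi}$ be the $<_L$-least pair such that
$A_\xi\subseteq L_\xi$, the set $D_\xi$ is closed unbounded in $\xi$, and
$A_\xi\cap L_\eta\ne A_\eta$ for all $\eta\in D_\xi\cap S$. Use empty
sets if there is no such pair. Suppose that there is such a pair for
$\kappa$ in place of $\xi$, and let $z=\ang{A,D}$ be the least one. Take
an admissible $\beta>\kappa$ with $z\in L_\beta$, and let
$\gamma=\min C(\beta,\kappa,z)$. Then $\gamma\in D\cap S$ by
Lemma~\ref{stat}(i). By condensation,
$\ang{A\cap L_\gamma,D\cap\gamma}$ is the least pair for $\gamma$. So
$A\cap L_\gamma=A_\gamma$, a contradiction.
\end{proof}

\section{The forcing}

By a \emph{graph} we mean a set or a definable class $B$ with a sequence
of binary relations $R_j$, $j<\omega$. An \emph{edge} is a triple
$\ang{j,a,b}$ with $R_j(a,b)$; the case $a=b$ is allowed. Subsets of a
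graph always carry the induced relations.

A \emph{condition} $p$ over $B$ consists of a \emph{height}
$\alpha_p<\kappa$, a \emph{domain} $d_p\subseteq B$ of size $<\kappa$,
and sets $p(a)\subseteq\alpha_p$ for $a\in d_p$. The ordering of
conditions depends on the following sets $K_\xi$, which are the same for
all graphs.

\begin{definition}\label{K}
A \emph{state} is a pair $\ang{p,e}$, where $p$ is a condition with
$d_p\subseteq\kappa$ and $e\subseteq\omega\times d_p\times d_p$. A
\emph{run} at $\xi\in S$ is a sequence of states $s_k=\ang{p_k,e_k}$,
$k<\omega$, such that $\ang{s_k,s_{k+1}}\in A_\xi$ for all $k$ and
$\sup_k\alpha_{p_k}=\xi$. If there is a run at $\xi$, take the
$<_L$-least one and put
\[
K_\xi=\Bigl\{\bigl\langle j,\ \textstyle\bigcup_kp_k(a),\
\bigcup_kp_k(b)\bigr\rangle:\ang{j,a,b}\in\bigcup_ke_k\Bigr\},
\]
where undefined terms are omitted from the unions. Otherwise put
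$K_\xi=\varnothing$.

A triple $\ang{j,x,y}$ with $x,y\subseteq\kappa$ \emph{passes} $\xi\in S$
if one of $x\cap\xi$, $y\cap\xi$ is bounded in $\xi$, or else
$\ang{j,x\cap\xi,y\cap\xi}\in K_\xi$.
\end{definition}

The sequence $\ang{K_\xi:\xi\in S}$ is definable over $L_\kappa$ without
parameters.

\begin{definition}
$\bP_B$ consists of all conditions over $B$. We put $q\le p$ ($q$ is
stronger) if
\begin{enumerate}
\item $\alpha_q\ge\alpha_p$, $d_q\supseteq d_p$, and
$q(a)\cap\alpha_p=p(a)$ for all $a\in d_p$;
\item for every edge $\ang{j,a,b}$ with $a,b\in d_p$, the triple
$\ang{j,q(a),q(b)}$ passes every $\xi\in S$ with
$\alpha_p<\xi\le\alpha_q$.
\end{enumerate}
A generic filter $G$ gives the sets
$g_a=\bigcup\{p(a):p\in G,\ a\in d_p\}$.
\end{definition}

If $B$ is a set then so is $\bP_B$. If $B\subseteq\kappa$ then
$\bP_B\subseteq L_\kappa$. An isomorphism $\pi$ of graphs induces an
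isomorphism of their forcings, and a map of names, both denoted by $\pi$.

A condition $p$ can be strengthened by adding a vertex to its domain, or
by raising its height and keeping the sets $p(a)$. It can also be
strengthened by raising its height by one and putting $\alpha_p$ into any
of the sets $p(a)$. Hence each $g_a$ is an unbounded subset of $\kappa$.

\section{Basic properties of the forcing}

Let $p\res B$ be the condition obtained by cutting the domain of $p$ down
to $d_p\cap B$. Clearly $p\le p\res B$, and restriction preserves the
order.

\begin{lemma}\label{restr}
Let $B$ be a subset of a graph $D$. If $p\in\bP_D$, $r\in\bP_B$ and
$r\le p\res B$, then $p$ and $r$ are compatible. Therefore, if $G$ is
$\bP_D$-generic, then $G_B=G\cap\bP_B=\{p\res B:p\in G\}$ is
$\bP_B$-generic. Moreover, $g_a\notin\gM[G_B]$ for $a\in D\setminus B$.
\end{lemma}

\begin{proof}
Let $q$ have height $\alpha_r$ and domain $d_p\cup d_r$, with $q(a)=r(a)$
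on $d_r$ and $q(a)=p(a)$ elsewhere. Then $q\le r$. To see that $q\le p$,
consider an edge in $d_p$ and a level $\xi\in S$ with
$\alpha_p<\xi\le\alpha_r$. If both ends are in $B$, use $r\le p\res B$.
Otherwise one of the two sets is contained in $\alpha_p$, so it is
bounded in $\xi$.

For the last claim, suppose that $p$ forces $g_a=\tau$, where $\tau$ is a
$\bP_B$-name and $a\in d_p\setminus B$. There are two extensions of $p$
of height $\alpha_p+1$ which differ only as to whether $\alpha_p\in g_a$.
They have the same restriction to $B$. Extend this restriction in $\bP_B$
so as to decide whether $\alpha_p\in\tau$. The result is compatible with
both extensions, a contradiction.
\end{proof}

In particular, the sets $g_a$ are pairwise distinct.

\begin{lemma}\label{cc}
If $B$ is a set, then every antichain $A\subseteq\bP_B$ has size at most
$\kappa$.
\end{lemma}

\begin{proof}
There are only $\kappa$ conditions over a set of size $\le\kappa$. So we
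can choose increasing sets $B_i\subseteq B$, $i<\kappa$, of size
$\le\kappa$, such that for every $p\in A$ there is
$p'\in A\cap\bP_{B_{i+1}}$ with $p'\res B_i=p\res B_i$. Let
$B^*=\bigcup_iB_i$. Given $p\in A$, take $i$ with
$d_p\cap B^*\subseteq B_i$, and take $p'$ as above. Then
$p'\le p\res B^*$, so $p'$ is compatible with $p$, and $p=p'$. Thus
$A\subseteq\bP_{B^*}$.
\end{proof}

It follows that every sequence of at most $\kappa$ elements of $\gM$ in a
$\bP_B$-generic extension belongs to $\gM[G_{B^*}]$ for some
$B^*\subseteq B$ of size $\le\kappa$. In questions about such sequences
we can therefore assume that $B\subseteq\kappa$.

\begin{lemma}\label{dist}
If $B$ is a set, then $\bP_B$ adds no sequences of elements of $\gM$ of
length $<\kappa$. Hence it preserves cofinalities.
\end{lemma}

\begin{proof}
Assume that $B\subseteq\kappa$. Let $\mu<\kappa$ be infinite, let
$D_i\subseteq\bP_B$, $i<\mu$, be open dense, and let $p_0\in\bP_B$. Let
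$z$ list the ordered set $\bP_B$, the sequence of the $D_i$, $p_0$ and
$\mu$. Take an admissible $\beta>\kappa$ with $z\in L_\beta$, and let
$\ang{\gamma_i:i<\kappa}$ enumerate $C(\beta,\kappa,z)$. Then
$\mu<\gamma_0$ and $p_0\in L_{\gamma_0}$. We define a decreasing sequence
of conditions $p_i\in L_{\gamma_{i+1}}$, $i\le\mu$.

Let $p_{i+1}$ be the $<_L$-least extension of $p_i$ in $D_i$ of height at
least $\gamma_i$. It belongs to $H^\beta_{\gamma_{i+1}}(\kappa,z)$, and
so to $L_{\gamma_{i+1}}$.

If $i$ is a limit, let $p_i$ be the componentwise union of the $p_j$,
$j<i$. Its height is $\gamma_i$, which is not in $S$ by
Lemma~\ref{stat}(ii). Hence $p_i\le p_j$ for all $j<i$. We must check
that $p_i\in L_{\gamma_{i+1}}$. The ordinal $\gamma_i$ is singular, since
$i<\gamma_i$. Let $\theta$ be the least admissible ordinal above
$\gamma_i$ such that $\gamma_i$ is singular in $L_\theta$. It is
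definable in $L_\kappa$ from $\gamma_i$, so $\theta<\gamma_{i+1}$. Let
$L_{\bar\beta}$ be the collapse of $H^\beta_{\gamma_i}(\kappa,z)$. Then
$\bar\beta<\theta$, because $\gamma_i$ is regular in $L_{\bar\beta}$.

The image $\bar z$ of $z$ lists the restrictions of $\bP_B$ and of the
$D_j$ to $L_{\gamma_i}$. The sequence $\ang{\gamma_j:j<i}$ enumerates
$C(\bar\beta,\gamma_i,\bar z)$, and all $p_j$, $j<i$, lie in
$L_{\gamma_i}$. So the recursion up to $i$ can be repeated inside
$L_\theta$. Hence $p_i\in L_\theta\subseteq L_{\gamma_{i+1}}$.

The condition $p_\mu$ belongs to all the $D_i$. The second claim now
follows by Lemma~\ref{cc}.
\end{proof}

\section{Definability of generic sets}\label{sdef}

Let $\Edge_j(x,y)$ be the following statement:
\begin{quote}
$x$ and $y$ are unbounded subsets of $\kappa$, and $\ang{j,x,y}$ passes
all sufficiently large $\xi\in S$.
\end{quote}
This is a first-order statement about $\ang{L_\kappa;\in,x,y}$, without
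parameters. In the language of set theory it is a bounded formula with
the parameter $L_\kappa$.

\begin{theorem}\label{edge}
Let the graph $B$ be a set, let $G$ be $\bP_B$-generic over $\gM$, and
let $x,y\in\gM[G]$. Then $\Edge_j(x,y)$ holds if and only if $x=g_a$ and
$y=g_b$ for some edge $\ang{j,a,b}$ of $B$.
\end{theorem}

\begin{proof}
If $\ang{j,a,b}$ is an edge, $p\in G$ and $a,b\in d_p$, then
$\ang{j,g_a,g_b}$ passes all $\xi\in S$ above $\alpha_p$. This gives one
direction.

For the converse we can assume that $B\subseteq\kappa$. Suppose that a
condition $p^*$ forces the following: $\dot x,\dot y$ are unbounded
subsets of $\kappa$; the triple $\ang{j,\dot x,\dot y}$ passes all
$\xi\in S$ above $\alpha_{p^*}$; and
$\ang{\dot x,\dot y}\ne\ang{g_a,g_b}$ for every edge $\ang{j,a,b}$.

Call a state $\ang{p,e}$ \emph{correct} if $p\in\bP_B$, $p\le p^*$, and
$e$ is the set of all edges of $B$ with both ends in $d_p$. Let
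$A\subseteq L_\kappa$ consist of the pairs
$\ang{\ang{p,e},\ang{p',e'}}$ of correct states such that $p'\le p$ and,
for some $\eta$ with $\alpha_p<\eta\le\alpha_{p'}$ and some
$u,v\subseteq\eta$:
\begin{itemize}
\item[(a)] $p'$ forces $\dot x\cap\eta=u$ and $\dot y\cap\eta=v$;
\item[(b)] both $u$ and $v$ have elements $\ge\alpha_p$;
\item[(c)] $\ang{u,v}\ne\ang{p'(a)\cap\eta,\,p'(b)\cap\eta}$ whenever
$\ang{j,a,b}\in e$.
\end{itemize}
Every correct state has $A$-successors of arbitrarily large height below
$\kappa$. Indeed, $\kappa$ stays regular and $|d_p|<\kappa$, so in an
extension by a filter containing $p$ all large $\eta$ satisfy (b) and (c)
for the generic sets. By Lemma~\ref{dist}, some $p'$ in the filter, of
height at least $\eta$, forces the values $u,v$.

By Corollary~\ref{diam} there is $\xi\in S$ such that
$A_\xi=A\cap L_\xi$ and $\ang{L_\xi;\in,A_\xi}\prec\ang{L_\kappa;\in,A}$.
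As $\xi$ has cofinality $\omega$, there is a run at $\xi$. Let
$\ang{p_k,e_k}$, $k<\omega$, be the least run. Let $q$ be the
componentwise union of the $p_k$, a condition of height $\xi$. By
Definition~\ref{K}, the set $K_\xi$ consists exactly of the triples
$\ang{i,q(a),q(b)}$ where $\ang{i,a,b}$ is an edge with both ends in
$d_q$. Therefore $q\le p_k$ for all $k$.

By (a), $q$ forces values $u,v$ for $\dot x\cap\xi$ and $\dot y\cap\xi$.
By (b), both are unbounded in $\xi$. By (c), $\ang{j,u,v}\notin K_\xi$.
So $q$ forces that $\ang{j,\dot x,\dot y}$ does not pass $\xi$. But
$q\le p^*$ and $\xi>\alpha_{p^*}$, a contradiction.
\end{proof}

\section{The forest}\label{sforest}

We now define the graph $F$ to be used. It is a definable class with a
partial order $\lhd$, in which the predecessors of each point form a
well-ordered set. Each point has a \emph{degree} in $\omega$, and is
either \emph{active} or \emph{inactive}. Points of degree $0$ are always
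active. A set $B\subseteq F$ is \emph{closed} if it contains the
predecessors of its elements.

\medskip
\textbf{Nodes.} For each $m$ with $\delta_m\le\kappa$, the forest
contains a tree of height $\delta_m$. Its elements are called
\emph{$m$-nodes} and have degree $m$. Different trees are disjoint and
unrelated.

Suppose that $\delta_m>\omega$. Then each closed chain of $m$-nodes of
length $<\delta_m$, the empty one included, is the set of predecessors of
a proper class of active $m$-nodes. If $m>0$, it is also the set of
predecessors of a proper class of inactive $m$-nodes.

Suppose that $\delta_m=\omega$. Then each $m$-node has a \emph{tag}. A
tag is either a pair $\ang{k,\eta}$ with $k<m$ and $\eta\in\Ord$, or the
symbol $\infty$. Pairs are ordered lexicographically and precede
$\infty$, and we agree that $\infty<\infty$. There is a proper class of
roots with each tag. A node with tag $t$ has, for each $t'<t$, a proper
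class of immediate successors among the $m$-nodes with tag $t'$. A node
is active if and only if its tag is $\infty$. Consequently,
\begin{equation}\label{tagchain}
\text{if $\delta_m=\omega$, then all terms of an infinite chain of
$m$-nodes are active.}\tag{$*$}
\end{equation}

\textbf{Guards.} Every point $a$ of degree $j+1$, whether a node or not,
has further immediate successors, called its \emph{guards}. They have
degree $j$ and are not nodes. The point $a$ has a proper class of
inactive guards if $j>0$, and none if $j=0$. It has a proper class of
active guards if $a$ is inactive, and none if $a$ is active. Thus a point
is active if and only if it has no active guard.

\medskip
There are no other points. To realize $F$ as a definable class, index
each of the proper classes above by $\Ord$, and identify a point with the
sequence of choices which leads to it.

We make $F$ a graph as follows. $R_0(a,b)$ means $a\lhd b$. $R_1(a,b)$
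means that $b$ is a guard of $a$. $R_{m+2}(a,b)$ means that $a=b$ is an
$m$-node. Neither activity nor tags are part of the graph.

\section{Supports and partial isomorphisms}

A \emph{long $m$-chain} is a $\lhd$-increasing sequence of active
$m$-nodes of length $\delta_m$.

\begin{definition}
A \emph{support} is a closed set $B\subseteq F$ such that, for every set
$D\subseteq F$, the forcing $\bP_D$ forces that $B$ contains no long
$m$-chain for any $m$.
\end{definition}

\begin{lemma}\label{supp}
\begin{enumerate}
\item A union of fewer than $\delta_m$ supports contains no long
$m$-chain in any $\bP_D$-generic extension. In particular, the union of
two supports is a support.
\item Every point of $F$ belongs to a support.
\item Let $B$ be a support, and let $C_i\supseteq B$, $i\in I$, be a set
of supports with $C_i\cap C_k=B$ for $i\ne k$. Then $B\cup\bigcup_iC_i$
is a support.
\end{enumerate}
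\end{lemma}

\begin{proof}
Claim (i) holds because $\delta_m$ remains regular. For (ii) take the
point with its predecessors. For (iii), consider a chain in the union
which has an element $c\in C_i\setminus B$. Its elements below $c$ belong
to $C_i$. If an element above $c$ belongs to $C_k$, then $c\in C_k$, so
$k=i$. Thus the whole chain lies in $C_i$.
\end{proof}

Call a tag \emph{$n$-low} if it is a pair $\ang{k,\eta}$ with $k<n$.

\begin{definition}
An \emph{$n$-isomorphism} is a graph isomorphism $\pi$ between two
supports such that
\begin{enumerate}
\item if $a$ has degree $\le n$, then $a$ is active if and only if
$\pi a$ is;
\item if one of $a$, $\pi a$ has an $n$-low tag, then their tags are
equal.
\end{enumerate}
\end{definition}

A graph isomorphism between closed sets preserves degrees. So the inverse
of an $n$-isomorphism is an $n$-isomorphism.

\begin{lemma}\label{extend}
Let $B\subseteq C$ be supports, let $\pi:B\to B'$ be an
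$(n+1)$-isomorphism, and let $X$ be a set. Then $\pi$ extends to an
$n$-isomorphism $\rho:C\to C'$ such that $C'\setminus B'$ is disjoint
from $X$ and has no active points of degree $>n$.
\end{lemma}

\begin{proof}
We first prescribe the activity and the tag of $\rho c$ for
$c\in C\setminus B$. If $c$ has degree $\le n$, they are those of $c$. If
$c$ has degree $>n$, then $\rho c$ is to be inactive. If moreover $c$ is
a tagged $m$-node, so that $m>n$, we keep its tag if it is $n$-low, and
otherwise replace it by $\ang{n,h(c)}$, where
\[
h(c)=\sup\{h(c')+1: c'\in C\text{ is an $m$-node above $c$ whose tag is
not $n$-low}\}.
\]
This recursion is legitimate, since by \eqref{tagchain} the support $C$
has no infinite chain of $m$-nodes. By induction, $h(c)\le\eta$ if $c$
has tag $\ang{n,\eta}$.

Now define $\rho$ along a well-ordering of $C\setminus B$ which extends
$\lhd$. Let $\rho c$ be a point whose predecessors are the images of the
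predecessors of $c$, which is an $m$-node or a guard according as $c$ is,
and which has the prescribed activity and tag. We check that there is a
proper class of such points, so that $\rho c$ can be taken outside $X$,
$B'$ and the earlier images. This is clear for untagged nodes and for
roots. In the other cases let $b$ be the immediate predecessor of $c$.

\emph{Case 1: $c$ is a guard of $b$.} If $\rho c$ is to be inactive, then
its degree is positive, and such guards are always available. If $\rho c$
is to be active, then $c$ is active of degree $\le n$. So $b$ is inactive
of degree $\le n+1$. Then $\rho b$ is inactive, by the assumption on
$\pi$ if $b\in B$, and by our prescription otherwise. So $\rho b$ has
active guards.

\emph{Case 2: $c$ is a tagged $m$-node.} We need the tag prescribed for
$\rho c$ to be smaller than the tag of $\rho b$. If $m\le n$, all tags
are preserved. Let $m>n$. If the tag of $c$ is $n$-low, it is kept, while
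the tag of $\rho b$ is either that of $b$ or not $n$-low; this suffices.
Otherwise $\rho c$ gets the tag $\ang{n,h(c)}$, the tag of $b$ is not
$n$-low, and there are three possibilities.
\begin{itemize}
\item If $b\notin B$, then $\rho b$ has the tag $\ang{n,h(b)}$, and
$h(c)<h(b)$.
\item If $b\in B$ has a tag $\ang{n,\eta}$, then so does $\pi b$. The tag
of $c$ is $\ang{n,\eta'}$ with $h(c)\le\eta'<\eta$.
\item If $b\in B$ has a tag which is not $(n+1)$-low, then so does
$\pi b$, and that tag exceeds $\ang{n,h(c)}$.
\end{itemize}

Thus $\rho$ is a graph isomorphism onto a closed set $C'$, and it treats
activity and tags as required. A long $m$-chain in $C'$ would come from
one in $C$ if $m\le n$, and would lie in $B'$ if $m>n$. So $C'$ is a
support.
\end{proof}

\section{The extension}\label{sext}

Let $\bP=\bP_F$, and let $G\subseteq\bP$ be a filter which meets all
dense classes definable over $\gM$. By Lemma~\ref{restr}, $G_B$ is
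$\bP_B$-generic over $\gM$ for every set $B\subseteq F$ in $\gM$. Put
\[
W=\bigcup\{\gM[G_B]:B\text{ is a support in }\gM\}.
\]
By Lemma~\ref{supp}, this is a directed union of set-generic extensions
of $\gM$, each a model of $\ZFCm$, and it contains all the sets $g_a$,
$a\in F$. Hence $W$ satisfies the axioms of $\ZFCm$ except possibly
Separation and Collection, which are proved in Section~\ref{sdc}. It has
the ordinals of $\gM$. By Lemma~\ref{dist} it has the same cofinalities,
and no new sequences of elements of $\gM$ of length $<\kappa$.

By Theorem~\ref{edge}, for all $x,y\in W$,
\begin{equation}\label{edgeW}
\Edge_j(x,y)\iff
x=g_a\text{ and }y=g_b\text{ for some }a,b\in F\text{ with }R_j(a,b).
\tag{$**$}
\end{equation}

\begin{lemma}\label{nochain}
$W$ contains no sequence $\ang{g_{a_\xi}:\xi<\delta_m}$ in which the
$a_\xi$ are $\lhd$-increasing active $m$-nodes.
\end{lemma}

\begin{proof}
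Suppose that such a sequence belongs to $\gM[G_B]$, where $B$ is a
support. All $a_\xi$ belong to $B$ by Lemma~\ref{restr}. The injective
map $a\mapsto g_a$, $a\in B$, lies in $\gM[G_B]$. So $B$ contains a long
$m$-chain in $\gM[G_B]$, contrary to the definition of a support.
\end{proof}

\section{The counterexamples}\label{scounter}

Here we prove claims (i) and (ii) of Theorem~\ref{main}. Let
$\Act_0(x)$ be $x=x$, and put
\begin{align*}
\Act_{j+1}(x)&:\quad
 \forall y\,\bigl(\Edge_1(x,y)\Rightarrow\neg\Act_j(y)\bigr),\\
\Good_n(x)&:\quad \Edge_{n+2}(x,x)\land\Act_n(x).
\end{align*}
Then $\Good_n$ is a parameter-free $\Pi^1_n$ formula over $L_\kappa$, and
a $\Pi_n$ formula with the parameter $L_\kappa$. By \eqref{edgeW} and
induction on $j$, a point $a$ of degree $j$ is active if and only if
$W\models\Act_j(g_a)$. So $\Good_n$ defines in $W$ the class of all $g_a$
with $a$ an active $n$-node.

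\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $\chi(s,y)$ say:
\begin{quote}
if all terms of the sequence $s$ satisfy $\Good_n$, and
$\Edge_0(s(\eta),s(\zeta))$ for all $\eta<\zeta$ in its domain, then
$\Good_n(y)$, and $\Edge_0(s(\eta),y)$ for all $\eta$ in its domain.
\end{quote}
Let $s\in W$ have length $<\delta_n$ and satisfy the hypothesis of
$\chi$. As in Lemma~\ref{nochain}, the corresponding chain of active
$n$-nodes belongs to some $\gM[G_B]$. Its length is less than $\kappa$,
so it belongs to $\gM$. Since $\delta_n$ is regular, there is an active
$n$-node $a$ above it, and then $\chi(s,g_a)$ holds. Thus the premise of
$\DC_{\delta_n}$ for $\chi$ is true in $W$. Its conclusion is false by
Lemma~\ref{nochain}.

Sequences of subsets of $L_\kappa$ of length $\le\kappa$ are coded by
subsets of $L_\kappa$, so $\chi$ is a parameter-free formula of class
theory over $L_\kappa$. For $n=0$ it is first-order. For $n\ge1$ it is a
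disjunction of a $\Sigma^1_n$ formula and a $\Pi^1_n$ formula. Absorbing
the leading existential quantifiers into $y$, as in Lemma~\ref{easy},
gives a $\Pi^1_n$ counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $\psi(L_\kappa)$ be the $\Pi_{n+2}$ formula
\[
\exists x\,\Good_n(x)\ \land\
\forall x\,\bigl(\Good_n(x)\Rightarrow
\exists y\,(\Edge_0(x,y)\land\Good_n(y))\bigr).
\]
Let $\lambda(\kappa,u)$ be the usual $\Sigma_1$ formula for $u=L_\kappa$.
Let $\varphi(\kappa)$ be
\[
\exists u\,\lambda(\kappa,u)\ \land\
\forall u\,\bigl(\lambda(\kappa,u)\Rightarrow\psi(u)\bigr).
\]
This formula is logically equivalent to a $\Pi_{n+2}$ formula, and it is
true in $W$.

Suppose that it holds in a transitive set $U\in\gM[G_B]$ with
$\kappa\in U$, where $B$ is a support. As $\lambda$ is upward absolute,
$L_\kappa\in U$ and $U\models\psi(L_\kappa)$. Let
$Z=\{x\in U:U\models\Good_n(x)\}$. The formulas $\Edge_j$ are bounded, so
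they are absolute for $U$. By \eqref{edgeW}, $Z$ is a non-empty set whose
elements have the form $g_a$ with $a$ an $n$-node, and each $x\in Z$ has
some $y\in Z$ with $\Edge_0(x,y)$. A well-ordering of $Z$ in $\gM[G_B]$
now gives a sequence $\ang{g_{a_k}:k<\omega}\in W$ with
$a_0\lhd a_1\lhd\dots$. The set $U$ may be wrong about activity, but the
$a_k$ are active by \eqref{tagchain}. This contradicts
Lemma~\ref{nochain}.
\end{proof}

\section{An auxiliary forcing relation}\label{sforc}

From now on a \emph{name} is a $\bP_B$-name for some support $B$. A
formula is \emph{over $B$} if its parameters are $\bP_B$-names. Any
finitely many names are $\bP_B$-names for a single support $B$.

\begin{definition}
For $p\in\bP$ we define $p\forc\varphi$ by induction on the complexity of
$\varphi$.
\begin{enumerate}
\item If $\varphi$ is a bounded formula over $B$, then $p\forc\varphi$
means that $p\res B$ forces $\varphi$ in $\bP_B$.
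\item If $\psi$ is $\Pi_n$, then $p\forc\exists y\,\psi(y)$ means that
densely many $q\le p$ satisfy $q\forc\psi(\sigma)$ for some name
$\sigma$. Here $y$ and $\sigma$ may be finite blocks.
\item A $\Pi_{n+1}$ formula is read as $\neg\chi$ with $\chi$ in
$\Sigma_{n+1}$, and $p\forc\neg\chi$ means that no $q\le p$ satisfies
$q\forc\chi$.
\end{enumerate}
\end{definition}

Clause (i) does not depend on $B$, by Lemma~\ref{restr}. For each formula
the relation is definable in $\gM$. The usual induction shows that a
formula holds in $W$ if and only if some $p\in G$ forces it, and that
$p\forc\varphi$ if and only if $\varphi$ holds in $W$ for every generic
$G\ni p$. Its base is the forcing theorem for the sets $\bP_B$, and its
steps only use that $G$ meets the definable dense classes. We may
therefore apply $\forc$ to arbitrary formulas through their prenex forms.

\section{Invariance and witnesses}

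An $n$-isomorphism need not extend to an automorphism of $F$, as it can
change activity. The next lemma says that formulas of level $n$ do not
detect this.

\begin{lemma}\label{inv}
Let $\pi:B\to B'$ be an $n$-isomorphism, let $\varphi$ be a $\Sigma_n$ or
$\Pi_n$ formula over $B$, and let $p\in\bP$. If $p\forc\varphi$, then
$\pi(p\res B)\forc\pi\varphi$. In particular, $p\forc\varphi$ implies
$p\res B\forc\varphi$ for every formula $\varphi$ over $B$.
\end{lemma}

\begin{proof}
For $n=0$ this holds because $\pi$ is an isomorphism of $\bP_B$ onto
$\bP_{B'}$. Assume the lemma for $n$, and let $\pi$ be an
$(n+1)$-isomorphism.

\textbf{Step $\Pi_n\Rightarrow\Sigma_{n+1}$.} Let
$p\forc\exists y\,\psi(y)$, and let $r\le\pi(p\res B)$ be any condition
in $\bP$. Then $\pi^{-1}(r\res B')\le p\res B$, so this condition is
compatible with $p$. Take a common extension $q$, a support
$C\supseteq B$ and a $\bP_C$-name $\sigma$ with $q\forc\psi(\sigma)$. By
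Lemma~\ref{extend}, extend $\pi$ to an $n$-isomorphism $\rho:C\to C'$
with $d_r\cap C'\subseteq B'$. By the inductive hypothesis,
$q'=\rho(q\res C)$ forces $(\pi\psi)(\rho\sigma)$. Moreover
\[
q'\le\pi(q\res B)\le r\res B'=r\res C',
\]
so $q'$ is compatible with $r$ by Lemma~\ref{restr}. As $r$ was
arbitrary, $\pi(p\res B)\forc\exists y\,(\pi\psi)(y)$.

\textbf{Step $\Sigma_{n+1}\Rightarrow\Pi_{n+1}$.} Let $p\forc\neg\chi$,
and suppose that some $r\le\pi(p\res B)$ forces $\pi\chi$. By the
previous step for $\pi^{-1}$, the condition $\pi^{-1}(r\res B')$ forces
$\chi$. It extends $p\res B$, so it is compatible with $p$, a
contradiction.

For the last claim take the identity, which is an $n$-isomorphism for
all $n$.
\end{proof}

\begin{lemma}\label{wit}
Let $\psi(y)$ be a $\Pi_n$ formula over a support $B$, let $p\in\bP_B$
force $\exists y\,\psi(y)$, and let $X$ be a set. Then there are a
support $C\supseteq B$ and a $\bP_C$-name $\sigma$ such that
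$p\forc\psi(\sigma)$, and $C\setminus B$ is disjoint from $X$ and has no
active points of degree $>n$.
\end{lemma}

\begin{proof}
Let $D$ be the set of $r\in\bP_B$ for which there are a support
$C_r\supseteq B$, a condition $q_r\in\bP_{C_r}$ and a $\bP_{C_r}$-name
$\sigma_r$ with $q_r\res B=r$ and $q_r\forc\psi(\sigma_r)$. By the last
claim of Lemma~\ref{inv}, $D$ is dense below $p$ in $\bP_B$. Fix such
objects for each $r\in D$.

Well-order $D\times\kappa$. For its elements $\ang{r,i}$ in turn, apply
Lemma~\ref{extend} to the identity on $B$, obtaining $n$-isomorphisms
$\rho_{ri}:C_r\to C_{ri}$. Do this so that the sets $C_{ri}\setminus B$
are pairwise disjoint and disjoint from $X$. They have no active points
of degree $>n$. The union $C$ of the $C_{ri}$ is a support by
Lemma~\ref{supp}(iii). Put $q_{ri}=\rho_{ri}q_r$ and
$\sigma_{ri}=\rho_{ri}\sigma_r$. Then $q_{ri}\forc\psi(\sigma_{ri})$ by
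Lemma~\ref{inv}.

The conditions $q_{ri}$ are pre-dense below $p$ in $\bP_C$. Indeed, let
$q\le p$ in $\bP_C$. By Lemma~\ref{restr} we can strengthen $q$ so that
$q\le r$ for some $r\in D$. Since $|d_q|<\kappa$, there is $i<\kappa$
with $d_q\cap C_{ri}\subseteq B$. Then
$q\le r=q_{ri}\res(B\cup d_q)$, so $q$ and $q_{ri}$ are compatible.

Let $\sigma$ be a $\bP_C$-name for the value of $\sigma_{ri}$, where
$\ang{r,i}$ is the first pair such that $q_{ri}$ is in the generic
filter. Then $p\forc\psi(\sigma)$.
\end{proof}

\section{Collection and dependent choices}\label{sdc}

\begin{theorem}
$W$ is a model of $\ZFCm$.
\end{theorem}

\begin{proof}
\textbf{Separation.} Let $\tau$ be a $\bP_B$-name and $\varphi(x)$ a
formula over a support $B$. By Lemma~\ref{inv}, the collection of
elements of the value of $\tau$ which satisfy $\varphi$ in $W$ is the
value of the $\bP_B$-name
\[
\{\ang{\sigma,r}:\sigma\in\operatorname{dom}\tau,\ r\in\bP_B,\
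r\forc(\sigma\in\tau\land\varphi(\sigma))\}.
\]

\textbf{Collection.} Every set in $W$ is enumerated in $W$ by an ordinal.
So it suffices to consider a true statement
$\forall\xi<\mu\,\exists y\,\psi(\xi,y)$, where $\psi$ is over a support
$B$. By Lemma~\ref{inv} it is forced by some $p\in G_B$. In $\gM$, apply
Lemma~\ref{wit} for each $\xi<\mu$ in turn. We get supports
$C_\xi\supseteq B$, with the sets $C_\xi\setminus B$ pairwise disjoint,
and $\bP_{C_\xi}$-names $\sigma_\xi$ with $p\forc\psi(\xi,\sigma_\xi)$.
The set $C=B\cup\bigcup_\xi C_\xi$ is a support by
Lemma~\ref{supp}(iii). The values of the $\sigma_\xi$ form a set in
$\gM[G_C]\subseteq W$, and this set contains the required witnesses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $\mu<\delta_n$, and let $\varphi(s,y)$ be a $\Pi_n$ formula over a
support $B$ for which the premise of $\DC_\mu$ holds in $W$. Some
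$p\in G_B$ forces the premise. In $\gM$ we define, for $\xi<\mu$,
increasing supports $C_\xi\supseteq B$ and $\bP_{C_\xi}$-names
$\sigma_\xi$, so that $C_\xi\setminus B$ has no active points of degree
$>n$.

Suppose that $\xi\le\mu$ and that this has been done below $\xi$. We
claim that $B_\xi=B\cup\bigcup_{\eta<\xi}C_\eta$ is a support. If
$m\le n$, then $\mu<\delta_n\le\delta_m$, so long $m$-chains are excluded
by Lemma~\ref{supp}(i). If $m>n$, then all active $m$-nodes of $B_\xi$
lie in the support $B$. This proves the claim. Let $\dot s_\xi$ be the
canonical $\bP_{B_\xi}$-name for the sequence of the values of
$\sigma_\eta$, $\eta<\xi$.

If $\xi<\mu$, then $p\forc\exists y\,\varphi(\dot s_\xi,y)$.
Lemma~\ref{wit}, applied to $B_\xi$, gives $C_\xi$ and $\sigma_\xi$ with
$p\forc\varphi(\dot s_\xi,\sigma_\xi)$ and with no new active points of
degree $>n$. This completes the recursion.

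The value $f$ of $\dot s_\mu$ belongs to $\gM[G_{B_\mu}]\subseteq W$, and
$W\models\varphi(f\res\xi,f(\xi))$ for all $\xi<\mu$.
\end{proof}

This completes the proof of Theorem~\ref{main}, and with it of Theorems
\ref{refl} and~\ref{km}.

\begin{thebibliography}{99}\small

\bibitem{Fr} A.~Freund, Set-theoretic reflection is equivalent to
induction over well-founded classes, \emph{Proc. Amer. Math. Soc.} 148
(2020).

\bibitem{FGK} S.-D.~Friedman, V.~Gitman, and V.~Kanovei, A model of
second-order arithmetic satisfying AC but not DC, \emph{J. Math. Log.} 19
(2019).

\bibitem{GHJ1} V.~Gitman, J.~D.~Hamkins, and T.~A.~Johnstone, What is the
theory ZFC without power set?, \emph{Math. Log. Q.} 62 (2016).

\bibitem{GHJ2} V.~Gitman, J.~D.~Hamkins, and T.~A.~Johnstone, Class
choice and the surprising weakness of Kelley--Morse set theory,
arXiv:2601.23165 (2026).

\bibitem{GM} V.~Gitman and R.~Matthews, ZFC without power set II:
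Reflection strikes back, \emph{Fund. Math.} 264 (2024).

\bibitem{Jech} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{J70} R.~B.~Jensen, Definable sets of minimal degree, in:
\emph{Mathematical Logic and Foundations of Set Theory}, North-Holland,
1970.

\bibitem{J72} R.~B.~Jensen, The fine structure of the constructible
hierarchy, \emph{Ann. Math. Logic} 4 (1972).

\bibitem{KL} V.~Kanovei and V.~Lyubetsky, Non-uniformizable sets with
countable cross-sections on a given level of the projective hierarchy,
\emph{Fund. Math.} 245 (2019).

\bibitem{KL2} V.~Kanovei and V.~Lyubetsky, On the significance of
parameters and the projective level in the Choice and Comprehension
axioms, arXiv:2407.20098 (2024).

\bibitem{LV} A.~L\'evy and R.~Vaught, Principles of partial reflection in
the set theories of Zermelo and Ackermann, \emph{Pacific J. Math.} 11
(1961).

\bibitem{Lu} P.~L\"ucke, $\Sigma^1_1$-definability at uncountable regular
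cardinals, \emph{J. Symb. Log.} 77 (2012).

\bibitem{MM} W.~Marek and A.~Mostowski, On extendability of models of ZF
set theory to the models of Kelley--Morse theory of classes, in: Lecture
Notes in Math. 499, Springer, 1975.

\bibitem{Mar} D.~Marker, Non $\Sigma_n$ axiomatizable almost strongly
minimal theories, \emph{J. Symb. Log.} 54 (1989).

\bibitem{Sim} S.~G.~Simpson, \emph{Subsystems of Second Order
Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{St} J.~R.~Steel, Forcing with tagged trees, \emph{Ann. Math.
Logic} 15 (1978).

\bibitem{Wil} K.~J.~Williams, \emph{The Structure of Models of
Second-order Set Theories}, PhD thesis, City University of New York,
2018.

\bibitem{Za} A.~Zarach, Unions of ZF$^-$-models which are themselves
ZF$^-$-models, in: \emph{Logic Colloquium '80}, North-Holland, 1982.

\end{thebibliography}

\end{document}
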